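\documentclass{amsart}

\usepackage{amssymb}
\usepackage{color}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\BB}{\mathsf{B}}

\begin{document}

\title[A direct proof of the Cameron--Fon-Der-Flaass conjecture]{Antichains and plane partitions:\\ A direct proof of the Cameron--Fon-Der-Flaass conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rowmotion permutes the plane partitions that fit in an $a \times b \times c$ box. R.~Patrias and O.~Pechenik (2020) showed that the size of each orbit has a nontrivial common factor with $a+b+c-1$, settling a conjecture of P.~Cameron and D.~Fon-Der-Flaass (1995). Their argument passes to increasing tableaux and depends on $K$-theoretic jeu de taquin.

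We prove their full theorem from the definition of rowmotion alone. The main step is a short induction that follows maximal elements backward along an orbit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A recurring problem in dynamical algebraic combinatorics is to explain arithmetic regularities in the orbit sizes of a simply defined map; see \cite{Striker} for an overview. A basic example is \emph{rowmotion} on the order ideals of a finite poset, which goes back to P.~Duchet \cite{Duchet} and to A.~Brouwer and A.~Schrijver \cite{BS}, and takes its name from \cite{SW}. The purpose of this note is to give an elementary explanation of one such regularity for plane partitions.

For positive integers $a,b,c$, let $\BB_{a,b,c}$ be the set of integer triples $(x,y,z)$ with $1 \leq x \leq a$, $1 \leq y \leq b$, and $1 \leq z \leq c$, ordered coordinatewise. Its order ideals are the plane partitions in an $a \times b \times c$ box, and we denote the set of them by $J(\BB_{a,b,c})$. \newword{Rowmotion} sends an ideal $I$ to the ideal $\Psi(I)$ whose maximal elements are the minimal elements of $\BB_{a,b,c} - I$. These elements determine $I$, so $\Psi$ is a permutation of $J(\BB_{a,b,c})$.

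In 1995, P.~Cameron and D.~Fon-Der-Flaass predicted the following.

\begin{conjecture}[\cite{CF}]\label{conj:main}
If $a+b+c-1$ is prime, then it divides the size of each $\Psi$-orbit in $J(\BB_{a,b,c})$.
\end{conjecture}

R.~Patrias and O.~Pechenik confirmed the conjecture in a stronger form, and it is this form that we reprove.

\begin{theorem}[\cite{PP}]\label{thm:main}
For all positive integers $a,b,c$, if a $\Psi$-orbit in $J(\BB_{a,b,c})$ has $k$ elements, then
\[
\gcd(k,a+b+c-1) > 1.
\]
\end{theorem}

Before \cite{PP}, Conjecture~\ref{conj:main} was known for $c \leq 2$ \cite{BS,CF} and for $c$ large relative to $a$ and $b$ \cite{CF,DPS}. The proof in \cite{PP} has three stages. First, an equivariant bijection of K.~Dilks, Pechenik, and J.~Striker \cite{DPS}, obtained by conjugation in the toggle group, converts rowmotion into $K$-promotion of increasing tableaux. Second, Pechenik's frame theorem \cite{Frames} shows that the boundary entries of the resulting tableau return after $a+b+c-1$ steps. That theorem is proved using $K$-evacuation, growth diagrams, and the result of H.~Thomas and A.~Yong \cite[Theorem~6.1]{TY} on longest increasing subsequences under $K$-jeu de taquin. Third, an analysis of flow paths shows that the boundary entries cannot all be constant along an orbit. The extension to minuscule posets in \cite{Minuscule} also goes through $K$-promotion, and we know of no earlier proof that avoids it.

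The proof below uses none of this machinery and quotes no outside result. It does owe ideas to these works. From \cite{PP} we take the plan of finding a nonconstant quantity with period $a+b+c-1$. Our periodicity statement, Theorem~\ref{thm:edge}, is a rowmotion counterpart of the frame theorem for a single corner entry. As in \cite{Frames}, it is obtained by comparing with a rotated object twice. The comparison, Proposition~\ref{prop:antipode}, is an analogue of the reciprocity of D.~Grinberg and T.~Roby \cite{GR} for products of two chains. Our contribution is a direct proof of this comparison by means of an array of antichain elements. The array was suggested by the increasing subsequences of \cite{TY}, and it extends the tracking of one antichain element that underlies the Stanley--Thomas word \cite{Stanley,PR}.

In Section~\ref{sec:reformulation}, we describe an orbit by its antichains and reduce Theorem~\ref{thm:main} to periodicity along one edge of the box. Section~\ref{sec:proof} establishes that periodicity.

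\section{Reformulation in terms of antichains}\label{sec:reformulation}

Put $\BB = \BB_{a,b,c}$ and $q = a+b+c-1$. A \newword{trajectory} is a sequence $(I_t)_{t \in \mathbb{Z}}$ of order ideals of $\BB$ with $I_{t+1} = \Psi(I_t)$ for all $t$. Write $A_t$ for the antichain of maximal elements of $I_t$. A sequence of ideals is then a trajectory exactly when, for all $t$,
\begin{equation}\label{eq:rule}
A_{t+1} \text{ is the set of minimal elements of } \BB - I_t.
\end{equation}
In particular, a point of $A_{t+1}$ is not in $I_t$, but every point of $\BB$ strictly below it is.

\begin{example}\label{ex:orbit}
Abbreviate $(x,y,z)$ to $xyz$. The box $\BB_{2,2,3}$ has a trajectory with
\[
A_t = \{113,\, 221\} \text{ for odd } t, \qquad A_t = \{122,\, 212\} \text{ for even } t.
\]
This orbit has size $k=2$, while $q=6$.
\end{example}

It will be enough to watch the points $(a,1,n)$, which form one edge of the box.

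\begin{theorem}\label{thm:edge}
In any trajectory, if $(a,1,n) \in I_t$, then $(a,1,n) \in I_{t-q}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:edge}]
Let $(I_t)$ be a trajectory through an orbit of size $k$, and suppose $\gcd(k,q)=1$. By \eqref{eq:rule}, if all points strictly below $(x,1,1) \in \BB$ are in $I_t$, then $(x,1,1)$ is in $I_t$ or $I_{t+1}$. Induction on $x$ therefore shows that $(a,1,1)$ lies in some ideal of the orbit.

Let $n$ be the largest integer such that $(a,1,n)$ lies in some $I_s$. By Theorem~\ref{thm:edge}, this point also lies in $I_{s-q}, I_{s-2q}, \dots$, and these ideals exhaust the orbit because $\gcd(k,q)=1$. So every $A_t$ contains a point weakly above $(a,1,n)$. By the maximality of $n$, that point has the form $(a,y_t,n)$. Now $(a,y_t,n) \in I_t$, whereas $(a,y_{t+1},n) \notin I_t$ by \eqref{eq:rule}. Hence $y_0 < y_1 < y_2 < \cdots$, which is impossible for integers between $1$ and $b$.
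\end{proof}

\section{Proof of Theorem~\ref{thm:edge}}\label{sec:proof}

The \newword{antipode} of $u = (x,y,z) \in \BB$ is $u^* = (a+1-x,\, b+1-y,\, c+1-z)$. Fix $1 \leq n \leq c$ and let
\[
e = (a,1,n), \qquad \text{so that} \qquad e^* = (1,b,c+1-n).
\]
Theorem~\ref{thm:edge} follows from two applications of the next proposition.

\begin{proposition}\label{prop:antipode}
In any trajectory in any box, if $e \in I_t$, then $e^* \notin I_{t-(a+n-1)}$.
\end{proposition}

Indeed, given a trajectory $(I_t)$, set $I'_s = (\BB - I_{-s})^*$. The antipode reverses the order, so $I'_s$ is an ideal. Both the maximal elements of $I'_{s+1}$ and the minimal elements of $\BB - I'_s$ form the set $A_{-s}^*$, so $(I'_s)$ is again a trajectory. Apply Proposition~\ref{prop:antipode} to it, with the first two coordinates exchanged and with $c+1-n$ in place of $n$. This shows that $e^* \in I'_s$ implies $e \notin I'_{s-(b+c-n)}$. For $s = q-t$, the implication reads
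\[
e \notin I_{t-q} \quad \Longrightarrow \quad e^* \in I_{t-(a+n-1)}.
\]
If $e \in I_t$, then the right side is false, by Proposition~\ref{prop:antipode} for $(I_t)$ itself. Hence $e \in I_{t-q}$, as Theorem~\ref{thm:edge} asserts.

It remains to prove the proposition, for which we introduce an array of points. Its \newword{border points}, which lie outside $\BB$, are
\[
w_{i,n+1} = (i,1,c+1) \quad (1 \leq i \leq a), \qquad w_{a+1,j} = (a+1,1,j) \quad (1 \leq j \leq n).
\]
An \newword{interlacing array} consists of these together with points $w_{i,j} \in A_{i+j}$, for $1 \leq i \leq a$ and $1 \leq j \leq n$, such that $w_{i,j}$ has first coordinate $i$ and
\begin{equation}\label{eq:interlace}
z_{i+1,j} \leq z_{i,j} < z_{i,j+1}.
\end{equation}
Here $z_{i,j}$ denotes the third coordinate of $w_{i,j}$, whether or not it is a border point.

\begin{example}
For the trajectory of Example~\ref{ex:orbit} and $n=2$, the following is an interlacing array. The point $w_{i,j}$ is in row $i$ and column $j$, and the lines separate off the border.
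\[
\begin{array}{cc|c}
122 & 113 & 114 \\
221 & 212 & 214 \\ \hline
311 & 312 &
\end{array}
\]
The proof below builds it from $e = 212 \in I_4$, working up and to the left. The last entry, $122 \in A_2$, shows that $e^* = 122 \notin I_1$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:antipode}]
After shifting time, we may assume $t = a+n$. Thus $e \in I_{a+n}$, and we must show $e^* \notin I_1$. We construct an interlacing array by downward induction on $i+j$. To choose $w_{i,j}$, consider its two neighbors
\[
u = w_{i,j+1} = (i,y,z) \qquad \text{and} \qquad v = w_{i+1,j} = (i+1,y',z'),
\]
which are already defined. Each is a border point or lies in $A_{i+j+1}$, so no point of $I_{i+j}$ is weakly above either of them. Also $z' < z$. For $j=n$, this holds because $z' \leq c$ and $z = c+1$. For $j<n$, we have $z' < z_{i+1,j+1} \leq z$ by earlier instances of \eqref{eq:interlace} (when $i=a$, the first inequality is just $j<j+1$).

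We claim that the point
\[
m = (i,\, \max(y,y'),\, z')
\]
belongs to $I_{i+j}$. If $u$ and $v$ are both border points, then $(i,j) = (a,n)$ and $m = e$, so the claim is our hypothesis. Otherwise, since border points have second coordinate $1$, one of $u,v$ both lies in $A_{i+j+1}$ and has second coordinate $\max(y,y')$. Whichever it is, $m$ is strictly below it, and the claim follows from \eqref{eq:rule}.

Now take $w_{i,j}$ to be any maximal element of $I_{i+j}$ with $w_{i,j} \geq m$. Its first coordinate is $i$, since otherwise $w_{i,j} \geq v$. Its third coordinate is at least $z'$, and it is less than $z$, since otherwise $w_{i,j} \geq u$. So \eqref{eq:interlace} holds, and the induction is complete.

The first row of the array gives $z_{1,1} < z_{1,2} < \dots < z_{1,n+1} = c+1$. Therefore $z_{1,1} \leq c+1-n$, and so $w_{1,1} \leq (1,b,c+1-n) = e^*$. But $w_{1,1} \in A_2$ is not in $I_1$, so neither is $e^*$.
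\end{proof}

\end{document}
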